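# A Constant Fraction of First-Best Improvement, Without Knowing the Population

Claude

*Autonomous unpublished manuscript*

## Abstract

Haghtalab, Immorlica, Lucier and Wang asked how to design an evaluation mechanism that makes a strategic population improve as much as possible. For linear quality and Euclidean costs, they obtained 1/4 of the gain of the best *linear threshold*, assuming a smooth population and an optimization oracle.

We compete with the *first best*, in which a planner dictates each person's move. For every concave quality function, every norm and every dimension, one explicit random mechanism gives every agent at least 1/64 of her first-best improvement in expectation. It never lowers anyone's quality and uses no information about the population. For linear quality we show that the optimal constant is exactly 1/4. We also treat private costs and convex costs, and show that the original threshold problem is essentially inapproximable without the oracle.

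## 1. The problem and previous work

Let $X$ be the set of visible feature vectors, and let $d(x,y)$ be the cost of moving from $x$ to $y$. We assume that $d$ is a metric whose closed balls are compact. The main example is a closed convex subset of $\mathbb R^n$ with a norm. Quality is a continuous function $f:X\to\mathbb R$.

A *mechanism* is a function $g:X\to[0,1]$, representing an acceptance probability or a bounded payment. An agent at $x$ moves to a *best response*, a point $y$ maximizing $g(y)-d(x,y)$. The mechanism sees $y$ but not $x$. Her *gain* is $G_g(x)=f(y)-f(x)$, and the gain of a population $\mu$ is $\mathbb E_{x\sim\mu}G_g(x)$.

We consider only mechanisms under which best responses exist. All our bounds hold however ties are broken. A random mechanism is drawn once and published before the agents respond.

No best response costs more than 1. So under any mechanism, even one tailored to her, agent $x$ gains at most her **first-best improvement**

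$$\Delta(x)=\max\{f(y)-f(x):d(x,y)\le 1\}.$$

The difficulty is that one mechanism must serve everybody. A reward meant for one agent can distract another, or induce her to become worse.

**Previous results.** The model is due to Haghtalab et al. [1], building on [2, 3]. They take linear quality, cost $c\|x-y\|_2$, and a population in a ball of radius $r$. Relative to the best linear threshold, they prove:

- a $1/(4rc)$-approximation in polynomial time;
- a $1/4$-approximation, up to additive error, for Gaussian-smoothed populations, given an oracle that finds densest slabs.

They ask about other norms, non-metric costs, costs that differ across agents, and unknown quality.

Kleinberg and Raghavan [3] treat one agent, and Alon et al. [4] treat agents with a common starting point. Ahmadi et al. [5] compute optimal target levels when there is one skill and agents only move upward. Related problems with accuracy-based objectives are NP-hard [6, 7]. The works [8, 9] study linear scoring rules, whose rewards are unbounded. For nonlinear quality, Xie and Zhang [10] show that improvement can conflict with the "do no harm" requirement of [9], and they propose a gradient method.

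To my knowledge, no dimension-free guarantee against the optimal mechanism or the first best was known in the model of [1], even for linear quality.

## 2. Results

Say that $f$ has **diminishing returns** if a fraction $\theta$ of the cost buys at least a fraction $\theta$ of the improvement. Precisely: whenever $d(x,y)\le3$, $f(y)>f(x)$ and $\theta\in(0,1)$, there is a point $z$ with

$$d(x,z)\le\theta\, d(x,y),\qquad f(z)-f(x)\ge\theta\,(f(y)-f(x)).$$

Every concave $f$ has this property under every norm: take $z=x+\theta(y-x)$.

More generally, for $D\ge2$, say that $f$ has **$D$-bounded returns** if half the cost buys at least $1/D$ of the improvement, in the same sense. Diminishing returns implies 2-bounded returns. If $q$ is concave and $\varphi$ is increasing with derivative varying by a factor at most $\beta$, then $\varphi\circ q$ has $2\beta$-bounded returns, although it need not be concave.

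**Theorem 1 (main theorem).** *Suppose $f$ has $D$-bounded returns. There is a random mechanism $g$, defined from $(X,d,f)$ alone, with the following properties.*

*(a) Almost surely, every agent $x$ has a best response, and every best response $y\ne x$ satisfies $f(y)>f(x)$.*

*(b) If $f$ has diminishing returns, then*

$$\mathbb E_g\,G_g(x)\ \ge\ \frac{\Delta(x)}{64}\qquad\text{for every }x\in X.$$

*Consequently, for every population with $\mathbb E\Delta<\infty$, some fixed mechanism gains at least $\mathbb E\Delta/64$.*

*(c) Suppose agent $x$ instead has an arbitrary private continuous cost $d'$ with $d(x,y)\le d'(y)\le\kappa\, d(x,y)$. Then (a) still holds, and her expected gain is $\Omega\big(\Delta(x)/D^{2\lceil\log_2 4\kappa\rceil+1}\big)$. This is $\Omega(\Delta(x)/\kappa^2)$ when $D=2$, and $\Omega(\Delta(x)/D^5)$ when $\kappa=1$.*

*(d) Suppose $f$ is concave, $d$ is a norm, and $\Delta\le H$ everywhere. A truncation of $g$ satisfies (a), has $\mathbb E\,G_g(x)\ge(\Delta(x)-\varepsilon H)/64$, and can be evaluated by solving $O(\log(1/\varepsilon))$ convex programs.*

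**Hidden features.** In [1] the mechanism sees only a projection of the features. Write the full feature vector as $(x,h)$, with $h$ in the kernel of the projection and $x$ orthogonal to that kernel. Under Euclidean costs, no best response changes $h$.

Suppose true quality is $F(x,h)=\Phi_h(f(x))$, where each $\Phi_h$ is concave and nondecreasing. This includes every linear $F$ and every $F=f(x)+f_0(h)$. Since $0\le G\le\Delta$, concavity gives, when $\Delta>0$,

$$\Phi_h(f+G)-\Phi_h(f)\ \ge\ \frac G\Delta\,\big(\Phi_h(f+\Delta)-\Phi_h(f)\big).$$

So Theorem 1(b) holds for true quality, against the best affordable change of visible features. The designer need not know the functions $\Phi_h$, and $h$ may be arbitrarily correlated with $x$.

**Theorem 2 (linear quality).** *Let $X=\mathbb R^n$ with any norm, let $f$ be linear, and let $\varepsilon>0$.*

*(a) An explicit random mechanism lowers no one's quality and gives every agent a $(1/4-\varepsilon)$ fraction of her first best in expectation. No fraction above $1/4$ is attainable for all populations, even when $n=1$ and the population is known.*

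*(b) Suppose each agent's cost is multiplied by a private $\theta\in[1,\kappa]$. An explicit random mechanism gives every agent a $(1-\varepsilon)/(4+4\ln\kappa)$ fraction of her own first best in expectation. For some populations no mechanism exceeds the fraction $1/\ln\kappa$.*

Part (a) matches the factor in [1] against the first best, with no oracle, smoothness or samples.

When effort cannot be undone, as in [3, 5], pass/fail tests suffice and the cost may be any convex function.

**Theorem 3 (irreversible effort).** *Let $f$ be continuous, concave and nondecreasing on $\mathbb R^n_+$. An agent may add any $v\in\mathbb R^n_+$ to her features at cost $\theta\psi(v)$, where $\theta\in[1,\kappa]$ is private. Assume $\psi\ge 0$ is continuous and convex, $\psi(0)=0$, and $\{\psi\le1\}$ is bounded.*

*Then a random $\{0,1\}$-valued mechanism gives every agent a $1/(32(1+\log_2\kappa))$ fraction of her own first best in expectation. The logarithmic loss is necessary.*

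Next, the elementary $1/(4rc)$-approximation of [1] is essentially optimal for linear thresholds.

**Theorem 4 (linear thresholds are hard).** *Fix $\varepsilon\in(0,1)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no algorithm with sample access to the population and running time $\mathrm{poly}(n,rc)$ finds, with probability $2/3$, a linear threshold whose gain is at least $(rc)^{-1+\varepsilon}$ times that of the best linear threshold. This holds even if all features are visible and the population is smoothed by $N(0,\sigma^2I)$ with $\sigma=1/(4c)$.*

The mechanisms in Theorems 1 and 2 use intermediate rewards and are not monotone in quality. Both features are unavoidable, and the hypotheses on cost and quality cannot simply be dropped.

**Theorem 5 (limits).**

*(a) Let $f(x)=x$ on $\mathbb R$, with the population uniform on $[0,r]$, so that $\Delta\equiv1$. With cost $|x-y|$, every nondecreasing mechanism and every $\{0,1\}$-valued mechanism gains at most $1/(2r)$. With cost $(x-y)^2$, every mechanism gains at most $1/(2r)$.*

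*(b) For $f(x)=e^{Mx}$ on $\mathbb R$, with $M>0$ and cost $|x-y|$, there is a population on which no mechanism gains more than $2/M$ of the first best.*

*(c) Suppose true quality may be any jointly concave function of $n$ visible features and $2n$ hidden features, with Euclidean cost. Then the optimal gain can be at most $2/n$ of the first best, and it is NP-hard to approximate within $n^{1-\varepsilon}$.*

**Borrowed ideas.** Target levels come from [5]. Lipschitz acceptance probabilities are used to deter unwanted moves in [11]. Randomly shifted nested grids are standard, as in [12].

The new idea is to *reward an agent with the cost of her next milestone*. Diminishing returns makes this reward large enough to pay for crossing the previous milestone. The triangle inequality limits how attractive it is to everyone else. Together these facts reduce the problem, in any metric space, to a question about points on a line.

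## 3. The milestone mechanism: proof of Theorem 1

### 3.1 Construction

Fix an integer $b\ge2$. A **ladder of base $b$** is the following random family of grids $M_k\subset\mathbb R$, $k\in\mathbb Z$.

1. Draw $U$ uniformly from $[0,1)$ and set $w_k=b^{k+U}$.
2. Draw $z$ uniformly from $[0,w_0)$, and set $M_k=z+w_k\mathbb Z$ for $k\le0$.
3. For $k\ge0$, choose $M_{k+1}$ uniformly among the $b$ translates of $w_{k+1}\mathbb Z$ contained in $M_k$.

Conditionally on $U$, the ladder has three properties.

- **(L1)** $M_{k+1}\subset M_k$, and each $M_k$ is a uniformly random translate of $w_k\mathbb Z$.
- **(L2)** Given $M_k$, each of its points lies in $M_{k+1}$ with probability $1/b$. This holds because $M_{k+1}$ is a uniform translate and determines $M_k$.
- **(L3)** Almost surely, each bounded interval misses $M_k$ for all large $k$. This holds because the grids are nested and the probability of meeting the interval tends to zero.

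Call the grid points *milestones*. A *step* is a pair $(a,m)$, with $a<m$, of consecutive points of one grid. Put

$$K_m=\{y\in X:f(y)\ge m\},\qquad \Lambda(s)=\max\{0,\min\{s,2-s\}\},\qquad\gamma=\tfrac{24}{25},$$

with $d(y,\varnothing)=\infty$ and $\Lambda(\infty)=0$. Draw a ladder of base 32 and define

$$\boxed{\,g(y)=\gamma\,\sup\{\Lambda(d(y,K_m)):\ (a,m)\text{ is a step and }a\le f(y)\}.\,}\tag{1}$$

Steps with $m\le f(y)$ contribute zero. So each grid contributes one term, determined by the cost of reaching its next milestone above $f(y)$. Each function $y\mapsto\Lambda(d(y,K_m))$ is 1-Lipschitz and takes values in $[0,1]$.

Throughout this section the agent starts at $x$ and has cost $d'$ as in Theorem 1(c). The basic model is the case $\kappa=1$.

### 3.2 Best responses exist and do no harm

Suppose $f(y)\le f(x)$. Every step counted in $g(y)$ is then counted in $g(x)$, so

$$g(y)\le g(x)+\gamma\, d(x,y).\tag{2}$$

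Since $\gamma<1$, moving to such a point $y\ne x$ is strictly worse than staying.

For existence, it suffices to show that $g$ is upper semicontinuous whenever (L3) holds. The agent's utility then attains a maximum on the compact unit ball around $x$, and points outside that ball are worse than staying.

Let $y_i\to y$, and let $(a_i,m_i)$ be steps with $a_i\le f(y_i)$ and $\Lambda(d(y_i,K_{m_i}))\to\lambda>0$. We must show $g(y)\ge\gamma\lambda$. After discarding finitely many terms, $m_i>f(y_i)$ and $d(y,K_{m_i})\le3$. Hence the $m_i$ are bounded, and by (L3) so are the lengths $m_i-a_i$.

Suppose these lengths tend to zero. Then $m_i\to f(y)$, and we claim that $d(y,K_{m_i})\to0$. This is clear if all $m_i\le f(y)$. Otherwise, let $s=m_{i_0}-f(y)>0$ for some $i_0$. Applying $D$-bounded returns $j$ times gives $d(y,K_{f(y)+s/D^j})\le3\cdot2^{-j}$, which proves the claim. The claim contradicts $\lambda>0$.

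So the lengths are bounded away from zero along a subsequence, and one step $(a,m)$ occurs infinitely often. By continuity, $a\le f(y)$ and $\Lambda(d(y,K_m))=\lambda$. This proves Theorem 1(a).

### 3.3 The key lemma

Subtract $f(x)$ from $f$ and from all milestones, so that $f(x)=0$. This preserves (L1)–(L3). Write $\Delta=\Delta(x)$. By part (a), we may assume $\Delta>0$. Let

$$C(s)=d(x,K_s).$$

The function $C$ is nondecreasing, and $0<C(s)\le1$ for $0<s\le\Delta$.

**Lemma.** *Let $(t,t+w)$ be a step with $t>0$ and $t+w\le\Delta$. Suppose that*

1. *$(2+\kappa/\gamma)\,C(t)<C(t+w)$, and*
2. *every grid that has a point in $(t,D\Delta]$ contains $t$.*

*Then every best response $y$ satisfies $f(y)\ge t$.*

*Proof.* Let $y_0$ be a nearest point of $K_t$ to $x$. The step $(t,t+w)$ is counted in $g(y_0)$, and $\Lambda(C(t+w))=C(t+w)$. By the Lipschitz property and hypothesis 1,

$$g(y_0)-d'(y_0)\ \ge\ \gamma\big(C(t+w)-C(t)\big)-\kappa\, C(t)\ >\ \gamma\, C(t).\tag{3}$$

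A best response $y$ therefore has utility greater than $\gamma C(t)$. By (1), some step $(a,m)$ with $a\le f(y)$ satisfies

$$\gamma\, C(t)\ <\ \gamma\,\Lambda(d(y,K_m))-d(x,y)\ \le\ \gamma\,\Lambda(C(m)).$$

It follows that $C(t)<C(m)<2$. The first inequality gives $m>t$. The second, together with $D$-bounded returns, gives $m\le D\Delta$.

By hypothesis 2, the grid of the step $(a,m)$ contains $t$. Since $a$ is the predecessor of $m$ in that grid and $t<m$, we conclude that $f(y)\ge a\ge t$. ∎

### 3.4 The constant 1/64

Assume diminishing returns, so we may take $D=2$, and let $\kappa=1$.

Exactly one spacing $w=w_k$ lies in $(\Delta/48,\,2\Delta/3]$. The ratio $\rho=w/\Delta$ has density $1/(\rho\ln32)$ on $(1/48,\,2/3]$. Let $t$ be the first positive point of $M_k$. Given $U$, it is uniform on $(0,w]$.

Put $\alpha=\gamma/(1+\gamma)=24/49$, and suppose $t<\alpha w$. Then $t+w<\frac32w\le\Delta$. Diminishing returns gives

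$$C(t)\le\frac t{t+w}\,C(t+w),$$

and $t<\alpha w$ is equivalent to $(2+1/\gamma)t<t+w$. So hypothesis 1 holds.

All grids $M_j$ with $j\le k$ contain $t$, and all other grids are subsets of $M_{k+1}$. So hypothesis 2 holds if $M_{k+1}$ misses $(t,2\Delta]$. That interval contains at most $2/\rho$ points of $M_k$. By (L2) and a union bound, hypothesis 2 holds with probability at least $1-1/(16\rho)$, given $U$ and $M_k$.

The gain is at least $t$ when both hypotheses hold, and it is never negative. Also $\mathbb E[t\,\mathbf 1_{t<\alpha w}\mid U]=\alpha^2w/2$. Therefore

$$
\begin{aligned}
\mathbb E\,G_g(x)&\ \ge\ \int_{1/16}^{2/3}\frac{\alpha^2\rho\Delta}{2}\Big(1-\frac1{16\rho}\Big)\frac{d\rho}{\rho\ln32}\\
&\ =\ \frac{288}{2401\ln32}\Big(\frac{29}{48}-\frac1{16}\ln\frac{32}3\Big)\Delta\ >\ 0.0157\,\Delta\ >\ \frac\Delta{64}.
\end{aligned}
$$

The lower bound that we averaged is a measurable function of the ladder, $f(x)$ and $\Delta(x)$. Fubini's theorem then gives the statement about populations. This proves Theorem 1(b).

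### 3.5 Private costs and bounded returns

Keep the same $w$. Put $j=\lceil\log_24\kappa\rceil$ and $\tau=\Delta/(48D^j)$. Let $W$ be the smallest spacing that is at least $D\Delta$, so $W<32D\Delta$. Now let $t$ be the first positive point of the grid with spacing $W$.

Suppose $t\le\tau$. By nesting, $(t,t+w)$ is a step, and $t+w\le\Delta$. Since $t\le(t+w)/D^j$, applying $D$-bounded returns $j$ times gives $C(t)\le C(t+w)/(4\kappa)$. As $2+\kappa/\gamma<4\kappa$, hypothesis 1 holds.

Grids with spacing at most $W$ contain $t$. Coarser grids miss $(t,t+W)$, which contains $(t,D\Delta]$. So hypothesis 2 holds. Hence

$$\mathbb E\,G_g(x)\ \ge\ \mathbb E\,\frac{\tau^2}{2W}\ \ge\ \frac{\Delta}{64\cdot48^2\,D^{2j+1}}.$$

This proves Theorem 1(c).

### 3.6 Evaluation

In (1), keep only the $O(\log(1/\varepsilon))$ grids with spacing in $(\varepsilon H/48,\,H]$. Section 3.2 is unchanged. The lemma remains valid provided the grid with spacing $w$ is kept, which happens whenever $\Delta(x)\ge\varepsilon H$. Such agents retain the full guarantee, and all others gain at least zero.

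Each retained grid requires one convex program,

$$d(y,K_m)=\min\{\|z-y\|:z\in X,\ f(z)\ge m\}.$$

This proves Theorem 1(d). ∎

**Remark (inexact responses).** In the setting of (b), suppose $f$ is $L$-Lipschitz and agents optimize only to within $\eta$. By (2), no agent loses more than $25L\eta$ in quality.

Since $C(s)\ge s/L$, the slack in (3) is at least $\gamma(w-t/\alpha)/L$ for $t<\alpha w$. This exceeds $\eta$ when $t<\alpha w-L\eta$. The same calculation then gives expected gain at least $\Delta/64-26L\eta$. Evaluating $g$ with error at most $\eta/2$ is a special case.

## 4. Linear quality: proof of Theorem 2

We may assume $f$ is nonconstant and scale it to have dual norm 1. The cheapest way for an agent of type $\theta$ to change her quality by $s$ then costs $\theta|s|$. Her first best is $1/\theta$.

**The mechanism.** In this section $\gamma\in(0,1)$ is arbitrary. For $\lambda>0$, let $\varphi$ have period $2\gamma/\lambda$, with

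$$\varphi(s)=\max\{0,\gamma-\lambda s\}\qquad\text{for }0\le s<2\gamma/\lambda.$$

Use $g(y)=\varphi(f(y)-\xi)$, where $\xi$ is uniform over one period. Call the quality levels with reward $\gamma$ *peaks*.

Suppose $\theta>\lambda$. Lowering quality by $s$ raises the reward by at most $\lambda s$, so the agent never does it. If the next peak is at distance $t<\gamma/\theta$, the reward is zero until that peak, and moving exactly to it is strictly optimal. Her expected gain is therefore at least

$$\frac{\lambda}{2\gamma}\int_0^{\gamma/\theta}t\,dt=\frac{\gamma\lambda}{4\theta^2}.\tag{4}$$

Taking $\theta=1$ and $\lambda=\gamma$ close to 1 proves the positive part of (a).

Suppose $\theta<\lambda$. Any non-peak level with positive reward is strictly worse than the peak just below it. The nearest peak is within $\gamma/\lambda$ and gives positive utility. So the agent moves to the nearest peak, and her expected gain is zero by symmetry.

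For (b), put $p=1/(1+\ln\kappa)$. Give $\lambda$ an atom of mass $p$ at $\gamma$ and density $p/\lambda$ on $[1,\kappa]$. By (4), type $\theta$ has expected gain at least

$$\frac{\gamma p}{4\theta^2}(\gamma+\theta-1)\ \ge\ \frac{\gamma^2p}{4}\cdot\frac1\theta.$$

**The constant 1/4 is optimal.** Let $f(x)=x$, with cost $|x-y|$ and the population uniform on $[0,r]$. For any mechanism, the value function

$$u(x)=\max_y\,\{g(y)-|x-y|\}$$

is 1-Lipschitz and takes values in $[0,1]$. If $x$ moves to $y>x$, then $u(z)\ge u(x)+z-x$ on $[x,y]$, so $u$ has slope 1 there.

Consider the maximal nondegenerate intervals of slope 1 that meet $[0,r]$. Their lengths $\ell_i$ are at most 1, so they lie in $[-1,r+1]$. Put $S=\sum_i\ell_i$. An agent who moves upward stays within one of these intervals, so the population gains at most

$$\frac1r\sum_i\frac{\ell_i^2}2\ \le\ \frac S{2r}.\tag{5}$$

Moreover, $1\ge u(r+1)-u(-1)\ge S-(r+2-S)$, which gives

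$$S\le(r+3)/2.\tag{6}$$

The gain is thus at most $1/4+3/(4r)$, while the first best is 1. Let $r\to\infty$.

**The logarithm is necessary.** Put all agents at $0$, with $\theta$ uniform on $[1,\kappa]$. We use the standard envelope argument. The value $V(\theta)=\max_y\{g(y)-\theta|y|\}$ is convex and lies in $[0,1]$. If $y_\theta$ is a best response, then $-|y_\theta|$ is a subgradient of $V$ at $\theta$. Hence

$$\int_1^\kappa|y_\theta|\,d\theta=V(1)-V(\kappa)\le1.$$

The first best integrates to $\int_1^\kappa d\theta/\theta=\ln\kappa$. The argument also applies when only $y\ge0$ is allowed. ∎

**Remark (unknown linear quality).** With Euclidean costs, run the mechanism of (a) with $v\cdot y$ in place of $f(y)$, for a unit vector $v$. Every agent's expected displacement is then exactly $\gamma^2v/4$.

If $F(x,h)=w\cdot x+f_0(h)$, the mean post-response qualities under $v=e_i$ and $v=-e_i$ differ by $\gamma^2w_i/2$. So $w$ can be estimated without bias from post-response observations alone, however $h$ is correlated with $x$.

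## 5. Irreversible effort: proof of Theorem 3

Choose $j$ uniformly from $\{0,\dots,\lfloor\log_2\kappa\rfloor\}$, and independently draw a ladder of base 2. Put

$$B=\{v\ge0:\psi(v)\le2^{-j-1}\},\qquad R(y)=\max_{v\in B}f(y+v)-f(y).$$

The test passes exactly the points of

$$A=\{y:R(y)=0\}\ \cup\ \{y:f(y)\in M_k\text{ for some }k\text{ with }w_k\ge R(y)/4\}.$$

The function $R$ is continuous. By nesting, only the smallest admissible $k$ matters, and near a point with $R>0$ this $k$ takes finitely many values. So $A$ is closed and best responses exist. Gains are nonnegative because $f$ is nondecreasing.

Fix an agent $(x,\theta)$. With probability at least $1/(1+\log_2\kappa)$ we have $2^j\le\theta<2^{j+1}$. Condition on this event and write $R=R(x)$.

Every move in $B$ costs her less than 1. By convexity of $\psi$, every move costing at most 1 lies in $2B$. By concavity of $f$, moves in $2B$ gain at most $2R$. So her first best is at most $2R$, and we may assume $R>0$.

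*She chooses to pass.* Take the spacing $w_k\in(R/2,R]$. By the intermediate value theorem, some $y\in x+B$ has $f(y)\in M_k$. Since $y+B\subset x+2B$ and $f(y)\ge f(x)$, we have $R(y)\le2R<4w_k$. So $y\in A$, and moving there gives positive utility. Every best response therefore lies in $A$.

*Passing requires improvement.* Let $M'$ be the finest grid whose spacing $w'$ is at least $R/8$, so $w'<R/4$. Let $t\in[0,w')$ be the distance from $f(x)$ up to $M'$. Take any $y\in A$ with $y\ge x$, and put $s=f(y)-f(x)$.

If $s>R/2$, then $s>t$. Otherwise, monotonicity of $f$ gives $R(y)\ge R-s\ge R/2$. Then $f(y)\in M'$, and again $s\ge t$.

Her conditional expected gain is at least $\mathbb E\,t\ge R/16$, which is at least $1/32$ of her first best. The logarithmic lower bound was proved in Section 4. ∎

## 6. Linear thresholds: proof of Theorem 4

Let quality be $w_f\cdot x$ and put $\ell=1/c$. By [1, Lemma 1], the threshold $\mathbf 1[w\cdot x\ge b]$ with $\|w\|_2=1$ has gain

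$$(w\cdot w_f)\ \mathbb E\big[(b-w\cdot x)\,\mathbf 1\{0\le b-w\cdot x\le\ell\}\big].\tag{7}$$

We use the following theorem of Bellare, Goldwasser, Lund and Russell [13], in the form used in [14].

> For every constant $K>1$, given subsets $S_1,\dots,S_m$ of a finite set $E$ and an integer $q\ge 1$, it is NP-hard to distinguish two cases. **Yes:** some $q$ of the sets partition $E$. **No:** every cover of $E$ uses at least $Kq$ sets.

Our encoding of covers by linear equations follows [14]. Combining equations to amplify a gap is also a known idea [15].

**Construction.** Fix an integer $K\ge6/\varepsilon$, and let $N=\max\{m,|E|,32\}$ and $\ell=N^{-K}$. Work in $\mathbb R^{m+1}$ with basis $e_0,\dots,e_m$, and take $w_f=e_0$. For $i\in E$ put

$$a_i=\sum_{j:\,i\in S_j}e_j-e_0.$$

An agent is sampled as

$$x=\sum_{i\in E}\xi_ia_i+\sum_{j=1}^m\eta_j\zeta_je_j+Z.$$

All the variables are independent. The $\xi_i$ and $\zeta_j$ are uniform on $[-1,1]$. The $\eta_j\in\{0,1\}$ satisfy $\Pr[\eta_j=0]=N^{-1/q}$. Finally, $Z$ is centered Gaussian with covariance $(\ell/4)^2I$.

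Before adding $Z$, the norm is at most $(N+1)^{3/2}\le N^2$. So we may take $r=N^2$, and $rc=N^{K+2}$.

**Yes case.** Let $J$ index the partition, and let $w$ be the unit vector proportional to $e_0+\sum_{j\in J}e_j$. Then $w\cdot a_i=0$ for all $i$, and $w_0\ge1/N$.

With probability $1/N$, all $\eta_j$ with $j\in J$ vanish. Independently, $|w\cdot Z|\le\ell/4$ with probability above $1/2$. Taking $b=\ell/2$ in (7) gives gain at least $\ell/(8N^2)$.

**No case.** Fix a threshold with $w_0>0$, since otherwise its gain is nonpositive. Let $I$ be any interval of length $\ell$.

If $|w\cdot a_i|\ge w_0/2$ for some $i$, condition on everything except $\xi_i$. This gives $\Pr[w\cdot x\in I]\le\ell/w_0$.

Otherwise $\sum_{j:\,i\in S_j}w_j>w_0/2$ for every $i$. Then $J=\{j\ge1:w_j\ge w_0/(2N)\}$ indexes a cover, so $|J|\ge Kq$. Except with probability at most $N^{-K}=\ell$, some $j\in J$ has $\eta_j=1$. In that event, condition on everything except the corresponding $\zeta_j$.

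In both cases $\Pr[w\cdot x\in I]\le\ell+N\ell/w_0$. By (7), every threshold gains at most $2N\ell^2$.

**Conclusion.** Our choice of $K$ gives $(rc)^{1-\varepsilon}\le N^{K-4}$. In the Yes case, the assumed algorithm would therefore return a threshold with gain at least $N^2\ell^2/8\ge4N\ell^2$. By Hoeffding's inequality, polynomially many fresh samples distinguish this from gain at most $2N\ell^2$. Polynomially many bits of precision suffice throughout. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

Here $1/\sigma$ and the inverse of the gap are polynomial in $N$. So the reduction also rules out an oracle-free version of the $1/4$-approximation of [1] with its additive error.

## 7. Limits: proof of Theorem 5

**(a)** Use the notation of Section 4. If $g$ is nondecreasing, so is $u$. Then $S\le1$, and (5) gives the bound.

If $g$ is the indicator of a set $A$, then $u(x)=\max\{0,1-d(x,A)\}$. For almost every $x$, the signed displacement is $(1-u)u'$. Its integral over $[0,r]$ is $[u-u^2/2]_0^r\le1/2$.

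With cost $(x-y)^2$, the value function $u$ again lies in $[0,1]$. The function $u(x)+x^2$ is convex, with subgradient $2y$ at $x$ when $y$ is a best response. So the displacement is $u'/2$ almost everywhere, and its integral is at most $1/2$.

**(b)** Give the population density proportional to $e^{-Mx}$ on $[0,1]$. If $v(x)$ is the displacement of agent $x$, the ratio of the gain to the first best is

$$\frac{\int_0^1(e^{Mv(x)}-1)\,dx}{e^M-1}\ \le\ \frac{\sum_i\Psi(\ell_i)}{e^M-1},\qquad\text{where }\Psi(\ell)=\int_0^\ell(e^{Ms}-1)\,ds.$$

By convexity, $\Psi(\ell)\le\ell\,\Psi(1)\le\ell(e^M-1)/M$ for $\ell\le1$. By (6) with $r=1$, we have $S\le2$. So the ratio is at most $2/M$.

**(c)** Take a graph on $\{1,\dots,n\}$ with independence number $\nu$, and put $\eta=1/(5n^2)$. With hidden features $(p,q)\in\mathbb R^{2n}$, define the jointly concave quality

$$F(y,p,q)=\sum_i\big(y_i-5\max\{0,\ p_i-y_i,\ y_i-q_i\}\big).$$

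There are $n$ equally weighted agents. Agent $j$ has visible features $x^j$, where $x^j_j=0$, $x^j_i=\eta$ if $ij$ is an edge, and $x^j_i=-\eta$ otherwise. Her hidden features are $p=x^j$ and $q=x^j+e_j$.

A move $v$ gains her at most $v_j-4\sum_{i\ne j}|v_i|$. For $s\in[0,1]$, the move $se_j$ gains exactly $s$. So her first best is 1.

*Upper bound.* Suppose agent $i$ gains at least $1/n$ by a move $v$. Then $v_i\ge1/n$ and $\sum_{k\ne i}|v_k|\le v_i/4$. Let $j$ be a neighbor of $i$, and put $z=x^i-x^j$. Since $z_i=-\eta$ and $\|z\|_\infty\le2\eta$,

$$\|v+z\|_2^2\ \le\ \|v\|_2^2-\eta v_i+4\eta^2n\ <\ \|v\|_2^2.$$

Thus $j$ is strictly closer to $i$'s destination than $i$ is. If $j$ also gained at least $1/n$, swapping their destinations would preserve their total reward and lower their total cost. This contradicts best response.

The agents who gain at least $1/n$ therefore form an independent set, and the total gain is at most $\nu+1$. For the complete graph, this is $2/n$ of the first best.

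*Lower bound.* Let $I$ be a maximum independent set. Give reward $1/2+\delta$ at $y^i=x^i+e_i/2$ for $i\in I$, reward $\eta$ at $x^k$ for $k\notin I$, and zero elsewhere.

Distinct starting points are at least $\eta$ apart. For $j\ne i$, coordinates $i$ and $j$ show that $\|x^j-y^i\|_2>1/2-\eta$, and that this distance exceeds $1/2+\eta$ when $ij$ is not an edge. So for small $\delta>0$, every $i\in I$ moves to $y^i$ and every other agent stays. The total gain is $\nu/2$.

The optimal total gain therefore lies in $[\nu/2,\,2\nu]$. Approximating $\nu$ within $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$ [16], which completes the proof. ∎

## 8. What remains open

For concave quality, the best universal fraction of the first best lies between $1/64$ and $1/4$, and we have not determined it. For private cost multipliers with reversible moves, the loss is $\Theta(\log\kappa)$ for linear quality. For general concave quality we know only that it lies between $\Omega(\log\kappa)$ and $O(\kappa^2)$.
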